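\documentclass[twoside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega_{\mathrm M}}
\newcommand{\rhom}{\rho_{\mathrm m}}
\newcommand{\kc}{\overline{k_{\mathrm c}}}
\newcommand{\rc}{\overline{\rho_{\mathrm c}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{The Pressure Near a Resonating Micro-Bubble.\\ An Energy Proof in the Time-Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the acoustic wave scattered by a bubble of size $\delta$ whose mass density and bulk modulus are of order $\delta^2$. Mukherjee and Sini stated a pointwise expansion of this wave, with remainder $\mathcal O(\delta^{2-q})$ at distance $\delta^q$ from the bubble, $0\le q\le 1$. We give a short proof based on an explicit approximate solution, one energy estimate and the retarded potential formula. It covers Lipschitz bubbles and signals of class $\mathcal C^5$. The dominant term of the original statement needs correcting: a sign and a factor $4\pi$ are missing, and the averages over the boundary must be taken with the equilibrium measure. We prove the corrected expansion, with the same remainder in the same range, and show that each correction is necessary.
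\end{abstract}

\section{Motivation and Results}

A gas bubble in a liquid responds to ultrasound like an oscillator, and near the bubble its response is as strong as the incident wave. Cavitation-based therapies rely on this effect, so one wants to know the pressure at distances comparable to the size of the bubble. At moderate amplitudes the pressure $u$ obeys the linear model, see \cite{CMPT,MS},
\begin{equation}\label{model}
k^{-1}u_{tt}-\dv\rho^{-1}\nabla u=0,
\end{equation}
with $u$ and $\rho^{-1}\partial_\nu u$ continuous across the boundary of the bubble.

The bubble is $\Omega=z+\delta B$, where $B\subset\R^3$ is a fixed bounded domain and $\delta\ll1$. The mass density and the bulk modulus are
\begin{equation}\label{scales}
(\rho,k)=(\rhom,k_{\mathrm m})\ \text{ in }\R^3\setminus\overline\Omega,\qquad
(\rho,k)=(\rc\,\delta^2,\kc\,\delta^2)\ \text{ in }\Omega,
\end{equation}
with four fixed positive constants. A function of time is called causal if it vanishes for $t\le0$. We write $u=u^i+u^s$, where the scattered wave $u^s$ is causal and the incident wave is emitted at a fixed point $x_0\ne z$:
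\[
u^i(x,t)=\frac{\lambda(t-c_0^{-1}|x-x_0|)}{|x-x_0|},\qquad c_0=\sqrt{k_{\mathrm m}/\rhom}.
\]

The shape of the bubble enters through its equilibrium measure. If $B$ is Lipschitz, there is a unique positive measure $\mu\in H^{-1/2}(\partial B)$ whose potential
\[
\phi(\xi):=\int_{\partial B}\frac{d\mu(\eta)}{4\pi|\xi-\eta|}
\]
equals $1$ in $B$, and $\phi\in H^1_{\mathrm{loc}}(\R^3)$; see \cite[Chapter 8]{McLean} and \cite[Chapter II]{Landkof}. Its mass $C_B:=\mu(\partial B)$ is the capacitance of $B$. We set
\begin{equation}\label{defs}
\om:=\sqrt{\frac{\kc\,C_B}{\rhom|B|}},\qquad
Q(x):=\frac1{C_B}\int_{\partial B}\frac{d\mu(\eta)}{|x-(z+\delta\eta)|}.
\end{equation}
Thus $\om$ is the Minnaert frequency, and $Q(x)$ is the equilibrium average of $|x-y|^{-1}$ over $y\in\partial\Omega$. The main result is the following.

\begin{theorem}\label{main}
Let $B$ be a bounded Lipschitz domain, assume \eqref{scales}, and let $\lambda\in\mathcal C^5(\R)$ be causal. Fix $T,\kappa>0$. As $\delta\to0$, uniformly for $t\in[0,T]$ and $\dist(x,\Omega)\ge\kappa\delta$,
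\begin{equation}\label{expansion}
u^s(x,t)=-\frac{\om\rhom|B|}{4\pi\kc}\,\delta\,Q(x)\int_0^{t-c_0^{-1}|x-z|}\!\!\sin\big(\om(t-c_0^{-1}|x-z|-\tau)\big)\,u^i_{tt}(z,\tau)\,d\tau
+\mathcal O\Big(\frac{\delta^2}{\delta+|x-z|}\Big).
\end{equation}
In particular, the remainder is $\mathcal O(\delta^{2-q})$ when $\dist(x,\Omega)\sim\delta^q$ with $q\in[0,1]$.
\end{theorem}

This is the main theorem of Mukherjee and Sini \cite[Theorem 1.1]{MS}, with its dominant term corrected. The range of $x$ and the remainder are theirs. The hypotheses are weaker, since they take $\partial B\in\mathcal C^2$ and $\lambda\in\mathcal C^9$. To describe the corrections, let
\[
A(\eta):=\int_{\partial B}\frac{(\xi-\eta)\cdot\nu_\xi}{|\xi-\eta|}\,d\sigma_\xi=2\int_B\frac{d\xi}{|\xi-\eta|},\qquad
A_{\partial B}:=\frac1{|\partial B|}\int_{\partial B}A\,d\sigma,\qquad
A_\mu:=\frac1{C_B}\int_{\partial B}A\,d\mu .
\]
Since $\phi=1$ in $B$, Fubini's theorem gives $A_\mu=8\pi|B|/C_B$. The statement in the arXiv text of \cite{MS} then differs from \eqref{expansion} as follows.
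\begin{enumerate}
\item Its dominant term has the sign $+$.
\item Its frequency is given by $\omega^2=2\kc/(A_{\partial B}\rhom)$, whereas $\om^2=4\pi\cdot2\kc/(A_\mu\rhom)$. For the unit ball the two values are $3\kc/(4\pi\rhom)$ and $3\kc/\rhom$.
\item It averages with the surface measure. Thus it has $A_{\partial B}$ in place of $A_\mu$, and $\widetilde Q(x):=|\partial\Omega|^{-1}\int_{\partial\Omega}|x-y|^{-1}d\sigma_y$ in place of $Q(x)$. For a ball this makes no difference.
\end{enumerate}
The formula as printed in \cite{MS} cannot be proved, because it is false. The next proposition shows that none of the corrections can be omitted.

\begin{proposition}\label{necessary}
Let $\lambda\not\equiv0$ be smooth, causal and nondecreasing, and let $s_0:=\sup\{s:u^i(z,s)=0\}$.
\begin{enumerate}
\item[(a)] Fix $x\neq z$ and $T>s_0+c_0^{-1}|x-z|$. Suppose that \eqref{expansion} holds at $x$, with remainder $o(\delta)$, after its sign is replaced by $\varsigma\in\{+1,-1\}$, $\om$ by some $\omega>0$, and possibly $Q$ by $\widetilde Q$. Then $\varsigma=-1$ and $\omega=\om$.
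\item[(b)] If $B$ is a prolate spheroid, then $A_\mu<A_{\partial B}$. Moreover, for $T>s_0$, replacing only $Q$ by $\widetilde Q$ in \eqref{expansion} produces an error of order one at some points with $\dist(x,\Omega)\sim\delta$.
\end{enumerate}
\end{proposition}

The capacitance formula for $\om$ is due to Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite{AFGLZ} in the time-harmonic regime. The analysis of \cite{MS} was extended to several bubbles in \cite{MS2} and to heterogeneous backgrounds in \cite{SS}. The closest later work is that of Li and Sini \cite{LS}, whose dominant term already has the sign and the frequency of \eqref{expansion}. They reach times of order $\delta^{-1}$ and identify the damping, which we do not consider. Their remainder is $\mathcal O(\delta^{3/2})$ in a weighted $L^2$ space, for sources with sixteen time derivatives, so their theorem does not give the pointwise bound above. The proofs in \cite{MS} and \cite{LS} start from the Lippmann--Schwinger equation. They obtain a priori bounds by the Laplace transform, improve them in successive steps, and extract an oscillator equation using spectral properties of the Neumann--Poincar\'e operator.

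Here we solve the oscillator equation first and check afterwards that it gives the right wave. The approximate solution is the retarded potential of $\mu$, modulated by the solution of that equation. We measure its residual against the energy norm, in which gradients inside the bubble carry the weight $\delta^{-1}$. The contrast then works in our favour: the only part of the residual that is not small has mean zero, and Poincar\'e's inequality gains a factor $\delta$ on it. A single energy estimate controls the error near the bubble, and the free wave equation carries this bound to every distance.

Retarded potentials of equilibrium densities were used as approximate solutions for sound-soft obstacles by Kachanovska and Savchuk \cite{KS}, following ideas of Sini, Wang and Yao \cite{SWY}. Combining capacitary correctors with energy estimates is a classical method for small holes, see \cite{CDMZ,MNP}. Flattening a smooth field on an inclusion by a cut-off is a standard device for high contrasts.

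Section \ref{sec-proof} derives Theorem \ref{main} from one a priori estimate, which is proved in Section \ref{sec-apriori}. Section \ref{sec-appendix} is an appendix with the standard well-posedness argument and the proof of Proposition \ref{necessary}. Throughout, the constants in $\lesssim$ and $\mathcal O$ may depend on $B$, $T$, $\kappa$, $\lambda$, $|x_0-z|$ and the four constants in \eqref{scales}, but not on $\delta$, $x$ or $t\le T$.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Scaling and Function Spaces}

We put $x=z+\delta\xi$, leave time unchanged, and regard $u^i$ and $u^s$ as functions of $(\xi,t)$. Let
\[
\eps:=\frac{\delta}{c_0},\qquad \alpha:=\frac{\rhom}{\rc\,\delta^2},\qquad \beta:=\frac{\rhom}{\kc},\qquad\text{so that}\qquad \beta|B|\,\om^2=C_B .
\]
After multiplication by $\rhom\delta^2$, the wave operators with and without the bubble become
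\[
\mathbf L:=b\,\partial_t^2-\dv a\nabla,\qquad \mathbf L_0:=\eps^2\partial_t^2-\Delta,\qquad
(a,b):=\begin{cases}(\alpha,\beta)&\text{in }B,\\(1,\eps^2)&\text{outside }B.\end{cases}
\]
Their difference is supported in $\overline B$:
\begin{equation}\label{difference}
\langle(\mathbf L-\mathbf L_0)v,\psi\rangle=\int_B(\beta-\eps^2)\,v_{tt}\,\psi+(\alpha-1)\nabla v\cdot\nabla\psi\;d\xi,\qquad\psi\in H^1(\R^3).
\end{equation}
The weak form of the scattering problem, which includes the transmission conditions, is
\begin{equation}\label{scattered}
\mathbf Lu^s=-(\mathbf L-\mathbf L_0)u^i .
\end{equation}
The following lemma applies to it, since $u^i$ is causal and of class $\mathcal C^5$ near $\overline B$. No uniformity in $\delta$ is claimed or needed in the lemma.

\begin{lemma}\label{wellposed}
If $F\in\mathcal C^3(\R;H^{-1}(\R^3))$ is causal, then $\mathbf Lv=F$ has a unique causal solution in $L^2_{\mathrm{loc}}(\R;H^1(\R^3))$. It belongs to $\mathcal C^2(\R;H^1(\R^3))\cap\mathcal C^3(\R;L^2(\R^3))$.
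\end{lemma}
\begin{proof}
See Section \ref{sec-wellposed}.
\end{proof}

We also use the retarded potential formula \cite[Section 6.2]{Hormander}: for a causal distribution $G$, the only causal solution of $\mathbf L_0v=G$ is the convolution of $G$ with $\delta_0(t-\eps|\xi|)/(4\pi|\xi|)$, where $\delta_0$ is the Dirac mass.

Let $D:=\{\xi:\dist(\xi,B)<\kappa\}$. The points considered in Theorem \ref{main} are those with $\xi\notin D$. Fix $\chi\in\mathcal C_c^\infty(D)$ with $\chi=1$ near $\overline B$. We take $\delta$ so small that $\alpha\ge1$ and $z+\delta D$ stays away from $x_0$. The energy norm is
\[
\|\psi\|_a:=\Big(\int_{\R^3}a|\nabla\psi|^2d\xi\Big)^{1/2}.
\]
From Sobolev's inequality $\|\psi\|_{L^6(\R^3)}\lesssim\|\nabla\psi\|_{L^2(\R^3)}$ and $\alpha\sim\delta^{-2}$ we get
\begin{equation}\label{norm}
\|\psi\|_{H^1(D)}+\delta^{-1}\|\nabla\psi\|_{L^2(B)}\lesssim\|\psi\|_a,\qquad\psi\in H^1(\R^3).
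\end{equation}

\subsection{Asymptotic Expansion of the Acoustic Pressure Field}

Let $f(t)$ be the value of the incident wave at the point $x=z$. Define $w$ as the causal solution of
\begin{equation}\label{ode}
(f+w)''+\om^2w=0,
\end{equation}
that is,
\begin{equation}\label{w}
w(t)=-\frac1{\om}\int_0^t\sin\big(\om(t-\tau)\big)f''(\tau)\,d\tau=-f(t)+\om\int_0^t\sin\big(\om(t-\tau)\big)f(\tau)\,d\tau .
\end{equation}
The function $w$ does not depend on $\delta$, and the second expression shows that $w\in\mathcal C^5(\R)$. Our approximation of $u^s$ is
\begin{equation}\label{W}
W(\xi,t):=\int_{\partial B}\frac{w(t-\eps|\xi-\eta|)}{4\pi|\xi-\eta|}\,d\mu(\eta),\qquad\text{which satisfies}\qquad\mathbf L_0W=w\,\mu .
\end{equation}

\begin{proposition}\label{apriori}
The error $v:=u^s-W$ belongs to $\mathcal C^2(\R;H^1(\R^3))$, and $\|v_t(\cdot,t)\|_{H^1(D)}\lesssim\delta$ for $t\in[0,T]$.
\end{proposition}
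\begin{proof}
See Section \ref{sec-apriori}.
\end{proof}

We now deduce the theorem. By \eqref{scattered} and \eqref{W}, $\mathbf L_0v=0$ outside $\overline B$. Hence
\[
\mathbf L_0\big[(1-\chi)v\big]=G:=2\nabla\chi\cdot\nabla v+v\,\Delta\chi\quad\text{in }\R^3\times\R .
\]
The source $G$ is causal and supported in $D$. For $s\le T$ we have
\[
|G(\eta,s)|\le G^*(\eta):=\int_0^T|G_t(\eta,\tau)|\,d\tau,
\]
and $\|G^*\|_{L^2(D)}\lesssim\delta$ by Proposition \ref{apriori}. For $\xi\notin D$ and $t\le T$, the retarded potential formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{far}
|v(\xi,t)|=\Big|\int_D\frac{G(\eta,t-\eps|\xi-\eta|)}{4\pi|\xi-\eta|}\,d\eta\Big|
\le\|G^*\|_{L^2(D)}\Big(\int_D\frac{d\eta}{|\xi-\eta|^2}\Big)^{1/2}\lesssim\frac{\delta}{1+|\xi|}.
\end{equation}
The first integral is continuous in $(\xi,t)$ off the support of $\chi$, so this bound holds at every such point.

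Next, $\big||\xi-\eta|-|\xi|\big|\le|\eta|\lesssim1$ for $\eta\in\partial B$, and $w'$ is bounded on $(-\infty,T]$. Therefore
\begin{equation}\label{delay}
|W(\xi,t)-w(t-\eps|\xi|)\,\phi(\xi)|\lesssim\delta\,\phi(\xi)\lesssim\frac{\delta}{1+|\xi|},\qquad\xi\notin D .
\end{equation}
In the original variables,
\[
\eps|\xi|=c_0^{-1}|x-z|,\qquad\phi(\xi)=\frac{C_B}{4\pi}\,\delta\,Q(x),\qquad\frac{\delta}{1+|\xi|}=\frac{\delta^2}{\delta+|x-z|}.
\]
Since $C_B/\om=\om\rhom|B|/\kc$, the first formula in \eqref{w} shows that $w(t-\eps|\xi|)\phi(\xi)$ is the dominant term of \eqref{expansion}. Adding \eqref{far} and \eqref{delay} proves Theorem \ref{main}.\qed

\section{The a priori estimate}\label{sec-apriori}

This section proves Proposition \ref{apriori}.

\subsection{Preliminaries}

We split off the static part of $W$:
\[
W=w(t)\phi+W_1,\qquad W_1(\xi,t)=-\frac{\eps}{4\pi}\int_{\partial B}\int_0^1w'(t-\theta\eps|\xi-\eta|)\,d\theta\,d\mu(\eta).
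\]
The last integrand has no singularity and is Lipschitz in $\xi$, and differentiating it in $\xi$ produces a second factor $\eps$. Thus, on $\R^3\times(-\infty,T]$,
\begin{equation}\label{W1}
|\partial_t^jW_1|\lesssim\delta\quad(0\le j\le4),\qquad|\partial_t^j\nabla W_1|\lesssim\delta^2\quad(0\le j\le3).
\end{equation}
For bounded times $W$ has bounded support, because $w$ is causal. It follows that $W\in\mathcal C^3(\R;H^1(\R^3))$, which with Lemma \ref{wellposed} gives the stated regularity of $v$.

To flatten the incident wave on the bubble, we introduce
\[
g:=\chi\,(u^i-f).
\]
Each $\xi$-derivative of $u^i$ carries a factor $\delta$, so the mean value theorem gives
\begin{equation}\label{g}
|\partial_t^jg|+|\partial_t^j\nabla g|\lesssim\delta\qquad(0\le j\le4).
\end{equation}
In $B$ we have $\chi=\phi=1$, and therefore
\begin{equation}\label{U}
U:=u^i-g+W=f(t)+w(t)+W_1\quad\text{in }B .
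\end{equation}
We estimate $e:=v+g=u-U$. It is causal and lies in $\mathcal C^2(\R;H^1(\R^3))\cap\mathcal C^3(\R;L^2(\R^3))$.

\subsection{The Residual}

By \eqref{scattered} and \eqref{W},
\[
R:=\mathbf Le=\mathbf L_0g-w\,\mu-(\mathbf L-\mathbf L_0)U .
\]
Let $\psi\in H^1(\R^3)$ and let $\psi_B$ be its mean over $B$. The oscillator equation \eqref{ode} and the identity $\beta|B|\om^2=C_B$ give
\[
-\beta\int_B(f+w)''\,\psi\,d\xi=C_B\,w\,\psi_B=w\int_{\partial B}\psi_B\,d\mu .
\]
Using this with \eqref{difference} and \eqref{U}, we obtain
\begin{align*}
\langle R,\psi\rangle={}&\int_D\big(\eps^2g_{tt}\,\psi+\nabla g\cdot\nabla\psi\big)\,d\xi+\int_B\big(\eps^2U_{tt}-\beta\,\partial_t^2W_1\big)\psi\,d\xi\\
&-(\alpha-1)\int_B\nabla W_1\cdot\nabla\psi\,d\xi-w\int_{\partial B}(\psi-\psi_B)\,d\mu .
\end{align*}
By \eqref{W1} and \eqref{g}, the first line is $\mathcal O(\delta\|\psi\|_{H^1(D)})$. The second line is $\mathcal O(\|\nabla\psi\|_{L^2(B)})$. Indeed $\alpha|\nabla W_1|\lesssim1$, and since $\mu\in H^{-1/2}(\partial B)$, the trace and Poincar\'e inequalities give
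\[
\Big|\int_{\partial B}(\psi-\psi_B)\,d\mu\Big|\lesssim\|\psi-\psi_B\|_{H^1(B)}\lesssim\|\nabla\psi\|_{L^2(B)} .
\]
The same bounds hold after one or two differentiations in time. By \eqref{norm}, we conclude that
\begin{equation}\label{residual}
|\langle\partial_t^jR,\psi\rangle|\lesssim\delta\,\|\psi\|_a\qquad(j=0,1,2,\ \ t\le T).
\end{equation}

\subsection{Proof of Proposition \ref{apriori}}

Test the equation $\mathbf Le_t=R_t$ with $e_{tt}$, integrate over $(0,t)$, and integrate by parts in time on the right-hand side:
\[
\frac12\int_{\R^3}b\,|e_{tt}(t)|^2d\xi+\frac12\|e_t(t)\|_a^2=\langle R_t(t),e_t(t)\rangle-\int_0^t\langle R_{tt},e_t\rangle\,d\tau .
\]
Let $M:=\max_{[0,T]}\|e_t\|_a$, which is finite. By \eqref{residual} the right-hand side is $\mathcal O(\delta M)$. Hence $M^2\lesssim\delta M$, that is, $M\lesssim\delta$. Finally, \eqref{norm} and \eqref{g} give
\[
\|v_t\|_{H^1(D)}\le\|e_t\|_{H^1(D)}+\|g_t\|_{H^1(D)}\lesssim\delta .
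\]
This proves Proposition \ref{apriori}.\qed

\begin{remark}
Proposition \ref{apriori} and \eqref{W1} also give $\|u^s(\cdot,t)-w(t)\|_{H^1(B)}\lesssim\delta$. Since $\phi=1$ in $B$, the expansion \eqref{expansion} remains valid inside the bubble, with an error whose root mean square over $\Omega$ is $\mathcal O(\delta)$.
\end{remark}

\section{Appendix}\label{sec-appendix}

\subsection{Well-posedness: Proof of Lemma \ref{wellposed}}\label{sec-wellposed}

Let $\mathbf H:=-b^{-1}\dv a\nabla$ be the nonnegative self-adjoint operator in $L^2(b\,d\xi)$ associated with the form $\|\cdot\|_a^2$ on $H^1(\R^3)$. We identify $H^{-1}(\R^3)$ with the dual of the form domain through the inner product of $L^2(b\,d\xi)$, so that the equation reads $v''+\mathbf Hv=F$. After one integration by parts, Duhamel's formula is
\[
v(t)=\int_0^t\frac{1-\cos(\tau\sqrt{\mathbf H})}{\mathbf H}\,F'(t-\tau)\,d\tau .
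\]
For bounded $\tau$ and $s\ge0$, the function $(1-\cos\tau\sqrt s)/s$ is $\mathcal O((1+s)^{-1})$ and its $\tau$-derivative is $\mathcal O((1+s)^{-1/2})$. By the spectral theorem, the kernel is strongly continuous from $H^{-1}$ to $H^1$ and strongly $\mathcal C^1$ from $H^{-1}$ to $L^2$. Putting two time derivatives on $F'$ and a third on the kernel gives the stated regularity.

The difference of two causal solutions, once mollified in time, has constant energy and vanishes for large negative times. It is therefore zero.\qed

\subsection{Proof of Proposition \ref{necessary}}

(a) For $\omega>0$, integration by parts gives
\[
I_\omega(s):=\omega\int_0^s\sin\big(\omega(s-\tau)\big)f''(\tau)\,d\tau=\omega^2f(s)-\omega^3\int_0^s\sin\big(\omega(s-\tau)\big)f(\tau)\,d\tau .
\]
As $f$ is nondecreasing and vanishes up to $s_0$, the last integral is at most $(s-s_0)f(s)$ in modulus for $s>s_0$. Hence
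\begin{equation}\label{onset}
I_\omega(s)/f(s)\to\omega^2\quad\text{as }s\downarrow s_0 .
\end{equation}
At the fixed point $x$, both $Q(x)$ and $\widetilde Q(x)$ tend to $|x-z|^{-1}$ as $\delta\to0$. Divide the assumed expansion and \eqref{expansion} by $\delta$ and let $\delta\to0$. This gives $\varsigma I_\omega(s)=-I_{\om}(s)$ for $s$ near $s_0$. By \eqref{onset}, $\varsigma\omega^2=-\om^2$, which is the claim.

\medskip
(b) By scaling we may take $B=\{\xi_1^2/\ell^2+\xi_2^2+\xi_3^2<1\}$ with $\ell>1$. For $\eta\in\partial B$ put $\theta:=\eta_1^2/\ell^2\in[0,1]$. The classical formulas for the charged conducting ellipsoid and the solid homogeneous ellipsoid \cite[Chapter VII]{Kellogg} give $d\mu=h\,d\sigma$ with
\[
h(\eta)=\frac{C_B}{4\pi\ell}\big(1-(1-\ell^{-2})\theta\big)^{-1/2},\qquad
A(\eta)=2\pi\ell\int_0^\infty\Big(1-\frac{\ell^2\theta}{\ell^2+s}-\frac{1-\theta}{1+s}\Big)\frac{ds}{(1+s)\sqrt{\ell^2+s}} .
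\]
The density $h$ is strictly increasing in $\theta$. The function $A$ is strictly decreasing in $\theta$, because $\ell^2/(\ell^2+s)>1/(1+s)$ for $s>0$. Therefore
\[
2C_B|\partial B|\,(A_\mu-A_{\partial B})=\int_{\partial B}\int_{\partial B}\big(A(\eta)-A(\eta')\big)\big(h(\eta)-h(\eta')\big)\,d\sigma_\eta\,d\sigma_{\eta'}<0 .
\]

Finally, $\delta Q(z+\delta\xi)$ and $\delta\widetilde Q(z+\delta\xi)$ do not depend on $\delta$. They are the continuous Newtonian potentials of the two different measures $\mu/C_B$ and $\sigma/|\partial B|$. If they agreed outside $\overline B$, they would agree everywhere by the maximum principle, and the measures would coincide. So they differ at some $\xi\notin\overline B$. By \eqref{onset} we can choose $t\in(s_0,T)$ with $I_{\om}(t)\neq0$. At $x=z+\delta\xi$, the difference of the two dominant terms then has a nonzero limit as $\delta\to0$, while the remainder in \eqref{expansion} is $\mathcal O(\delta)$.\qed

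\end{document}
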